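\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\kr}{\operatorname{cr}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\myclaim}[2]{\par\medskip\noindent\hangindent=30pt
  \makebox[30pt][l]{\rm(#1)}{\sl #2}\par\medskip}

\title{\bf Interlocked Nests and the Crossing Number of\\ Cubic Graphs of Bounded Tree-Width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that two parts of a weighted graph that are joined by a cut of constant
weight can be forced to interlock, in every nearly optimal drawing, as firmly as
if they were joined by an edge of any prescribed weight. We use this to prove
that, for some constant $\tau$, the crossing number of cubic graphs of
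tree-width at most $\tau$ cannot be computed in polynomial time, unless every
problem in NP can be solved in quasi-polynomial time. Hardness was known for
bounded degree and for bounded tree-width, but not for the two together. We also
show, unconditionally, that there are cubic graphs of tree-width at most $\tau$
all of whose optimal drawings have arbitrarily large tree-width.
\end{abstract}

\section{Introduction}

Graphs are finite and loopless, and parallel edges are allowed. We write
$\kr(G)$ for the {\em crossing number} of $G$, the least number of crossings in
a drawing of $G$ in the plane. The {\em planarization} of a drawing is the plane
graph obtained by turning each crossing into a vertex. Precise conventions
appear at the end of this section.

A main theme of the structural theory of crossing numbers is that, for fixed
$k$, the question whether $\kr(G)\ge k$ is a question about graphs of small
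width. This underlies Grohe's algorithm~\cite{grohe}. Hlin\v en\'y~\cite{hpw}
proved that $k$-crossing-critical graphs have bounded path-width.
Hern\'andez-V\'elez, Salazar and Thomas~\cite{hst} showed that their drawings
with boundedly many crossings contain no long {\em nest}, that is, no long
sequence of concentric uncrossed cycles that pairwise meet in the same set of at
most two vertices. Dvo\v r\'ak, Hlin\v en\'y and Mohar~\cite{dhm} then described
all large $k$-crossing-critical graphs. In such arguments one cuts drawings
along small separations and reassembles the pieces.

Does small width still help when the number of crossings is not bounded?
Computing $\kr(G)$ is NP-hard~\cite{gj}, even for cubic graphs~\cite{hcubic}.
The case of bounded tree-width was a well-known problem~\cite{cabello,bcdm},
settled recently by Hlin\v en\'y and Khazaliya~\cite{hk}, who proved NP-hardness
for simple graphs of tree-width nine. Their graphs are built from large bundles
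of parallel paths, and so have vertices of very large degree.

To our knowledge, the case where both the tree-width and the degree are bounded
has remained open, and there were reasons to expect an efficient algorithm. Such
a graph can be taken apart into single vertices along edge-cuts of bounded size.
The crossing number is additive over minimal edge-cuts of size at most three,
although not over larger ones~\cite{bcl}. Moreover, Eppstein~\cite{eppstein}
proved that these graphs have drawings with linearly many crossings whose
planarizations have bounded tree-width. We prove that the problem is
nevertheless intractable.

\begin{theorem}\label{thm:main}
There is a constant $\tau$ such that no polynomial-time algorithm computes the
crossing number of simple cubic graphs of tree-width at most $\tau$, unless
every problem in {\rm NP} can be solved in time $2^{O(\log^3 n)}$.
\end{theorem}

\noindent
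The precise reduction is stated as Theorem~\ref{thm:main2}. It runs in
quasi-polynomial time, and we do not know whether the problem is NP-hard under
polynomial-time reductions. Our constant $\tau$ is very large, and the proof
does not bound the path-width. The same construction shows, with no complexity
assumption, that Eppstein's theorem fails for optimal drawings.

\begin{theorem}\label{thm:tw}
There is a constant $\tau$ such that for every integer $m\ge2$ there is a simple
cubic graph $G$ of tree-width at most $\tau$, with $2^{O(\log^3 m)}$ vertices,
such that the planarization of every drawing of $G$ with $\kr(G)$ crossings has
tree-width at least $m$.
\end{theorem}

Both results rest on a way to imitate a heavy edge across a light cut. A
{\em weighted graph} has a positive integer weight $w(e)$ on each edge. A
crossing of $e$ and $f$ {\em costs} $w(e)w(f)$, the {\em cost} of a drawing is
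the total cost of its crossings, and $\kr(G)$ now denotes the least cost of a
drawing. An edge {\em leaves} a vertex set if it has exactly one end in it. An
ordering of a set of vertices is {\em $b$-narrow} if each initial segment, and
each single vertex, is left by at most $b$ edges, regardless of their weights.

\begin{theorem}\label{thm:cable}
There is a positive integer $b$ with the following property. Given integers
$c\ge2$ and $\Lambda\ge1$, one can construct in time $\Lambda c^{O(1)}$ a
weighted graph $C$, two vertices $u,v$ of $C$, and an integer
$\kappa\le\Lambda c^{O(1)}$ such that
\begin{itemize}
\item[\rm(C1)] $C$ has a drawing of cost $\kappa$ with $u$ and $v$ on the
unbounded face,
\item[\rm(C2)] every drawing of $C$ has cost at least $\kappa$,
\item[\rm(C3)] in every drawing of $C$ of cost less than $\kappa+\Lambda$, the
union of the edges of weight at least $c$ contains an arc from $u$ to $v$, and
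\item[\rm(C4)] all weights are at most $bc$, and $V(C)$ has a $b$-narrow
ordering from $u$ to $v$ with a nonempty proper initial segment $U$ such that
the edges leaving $U$ have total weight at most $b$.
\end{itemize}
\end{theorem}

\noindent
We call $C$ a {\em cable}. The arc in (C3) may change edges at a crossing, and
when $c>b$ it must. The cable is made of long sequences of concentric cycles.
Unlike the nests of~\cite{hst}, they are all crossed, and it is cheapest for two
such sequences to cross each other. A cable has heavy edges of its own, but
these can be split into a bounded number of lighter parallel edges, which are in
turn replaced by cables. After logarithmically many rounds all weights are gone.

In a {\em drawing} the vertices are distinct points of the plane, and each edge
is a polygonal arc that joins its ends and contains no other vertex. Two edges
have finitely many common points, and no point is interior to three edges. A
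{\em crossing} is a point interior to two edges. A {\em rotation system} $\sigma$
assigns to each vertex a cyclic order of its edges, and a drawing {\em follows}
$\sigma$ if these are the clockwise orders in the drawing.

Section~\ref{sec:cable} contains the proof of Theorem~\ref{thm:cable}. In
Section~\ref{sec:base} we construct hard weighted instances, and in
Section~\ref{sec:use} we remove the weights and deduce Theorems~\ref{thm:main}
and~\ref{thm:tw}.

\section{Building a cable}\label{sec:cable}

Let $K=1000$, let $a_0=K^3$, and let $a_{j+1}=a_j+\lceil a_j/K^3\rceil$. Then
\[
1+K^{-3}\le a_{j+1}/a_j\le 1+2K^{-3}.
\]
Let $r$ be the least positive integer with $a_r\ge c$; thus $r=O(\log c)$. For
$1\le p\le 2r$ put $N_p=\Lambda K^{8(2r+1-p)}$.

A {\em chain} consists of a sequence of disjoint vertex sets, called
{\em layers}, and of edges between consecutive layers. The first and last layers
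have one vertex, and the others have two. The edges between two consecutive
layers form a {\em section}. Each section is either a {\em tile}, that is, a
copy of $K_{2,2}$, or a {\em pair}, that is, two edges that cover both layers.

A {\em branch} consists of a chain from a vertex $s$ to $u$, the {\em sleeve},
and a chain from $s$ to $v$, the {\em core}, disjoint except for $s$. Starting
from $s$, their sections are grouped into {\em stages} $0,1,\ldots,2r$ as
follows, where $1\le j\le r$.
\begin{center}
\begin{tabular}{c|l|l}
stage & sleeve & core\\ \hline
$0$ & one pair, weight $K^3a_0$ & one pair, weight $2a_0$\\
$2j-1$ & $N_{2j-1}$ tiles, weight $K^2a_j$ & $N_{2j-1}$ tiles, weight $a_{j+1}$\\
$2j$ & $N_{2j}$ tiles, weight $K^3a_j$ & one pair, weight $2a_j$
\end{tabular}
\end{center}
The weights are per edge. The sleeve ends with one more pair, of weight
$K^3a_r$, which leads to $u$ and counts as part of stage $2r$. The graph $C$ is
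the union of three branches that share only $u$ and $v$.

We give each tile a {\em price}:
\begin{center}
\begin{tabular}{ll}
a sleeve tile of stage $2j-1$: & $4K^2a_ja_{j-1}$,\\
a core tile of stage $2j-1$: & $4K^2a_j(a_{j+1}-a_{j-1})$,\\
a sleeve tile of stage $2j$: & $4K^3a_j^2$.
\end{tabular}
\end{center}
Let $\kappa$ be the total price of all tiles of $C$. Note that the price of a
core tile of stage $2j-1$ lies between $4a_j^2/K$ and $20a_j^2/K$.

The idea is that every tile has to be crossed by every closed curve that runs
through its branch and returns through another. If the core is threaded through
the sleeve, then one crossing serves a tile of each. The two chains are then
stuck together, and so the next stage is attached by a slightly thicker
connection than the present one. The even stages make it unprofitable to shift
core tiles from one odd stage into the next.

\begin{lemma}\label{lem:draw}
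The graph $C$ satisfies {\rm(C1)}.
\end{lemma}

\begin{proof}
We draw one branch, with $s$ at the origin. For $i=1,2,\ldots$ put the $i$-th
two-vertex layer of the sleeve on the circle of radius $i$, at the angles
$i\pi/2$ and $i\pi/2+\pi$. Call the points of this circle at the other two
multiples of $\pi/2$ {\em free}. The annulus between consecutive circles has
four quadrants. In each quadrant draw two diagonals that cross once, one joining
sleeve vertices and the other joining free points.

The sleeve tiles use the diagonals of the first kind. The core tiles of an odd
stage use those of the second kind, in the annuli of that stage. In an even
stage $2j>0$ the two edges of the core pair pass through all annuli of the stage
along two disjoint sequences of diagonals of the second kind. In the very last
annulus they both go to the same free point, where we put $v$. The two pairs of
stage $0$ are drawn as four radii. Finally, $u$ is placed beyond the other free
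point of the last circle, and its two edges are drawn outside that circle.

Now $u$ and $v$ are on the unbounded face. An annulus of stage $2j-1$ costs
$4K^2a_ja_{j+1}$, and one of stage $2j$ costs $2\cdot K^3a_j\cdot 2a_j$. In both
cases this is the total price of the tiles in the annulus. We obtain (C1) by
drawing the three branches side by side.
\end{proof}

For the lower bound fix an arbitrary drawing of $C$. We declare stage $0$ of
each branch to be {\em closed}. An odd stage of a branch is {\em closed} if at
least three of its core tiles are crossed by sleeve tiles of the same stage and
branch. An even stage $p>0$ is {\em closed} if both edges of its core pair are
crossed by sleeve tiles of the same stage and branch.

\begin{lemma}\label{lem:route}
If stage $q$ of a branch is closed, then there is a random curve from $u$ to
$v$, contained in the edges of that branch of stages at least $q$, with the
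following properties.
\begin{itemize}
\item[\rm(a)] It runs down the sleeve from $u$ to stage $q$, and up the core
from stage $q$ to $v$. In each section of a stage greater than $q$ it uses
exactly one edge, and this edge is uniformly distributed.
\item[\rm(b)] If a core edge $f$ is crossed at a point $x$ by an edge of stage
$q+1$ of any branch, then the curve passes through $x$ along $f$ with
probability at most $1/4$ if $f$ is in a tile, and at most $1/2$ if $f$ is in a
pair.
\end{itemize}
\end{lemma}

\begin{proof}
We first choose a random curve in stage $q$ of the core. It will start at a
point $z$ that also lies on stage $q$ of the sleeve, and end at a uniformly
distributed vertex of the last core layer of the stage. If $q$ is even, choose
one edge of the core pair uniformly. Let $z$ be a point where a sleeve tile of
stage $q$ crosses it, or let $z=s$ if $q=0$. Take the part of the edge that
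follows $z$.

Let $q$ be odd, and let $Y_0,\ldots,Y_N$ be the core layers of the stage. Choose
points $z_1,z_2$ where sleeve tiles of stage $q$ cross two different core tiles
of stage $q$, neither of them the first. Make $z_1$ and $z_2$ vertices, and add
a sink joined by two edges to each vertex of $Y_N$. Every vertex of $Y_i$ with
$i\ge1$ has four edge-disjoint paths to the sink; two of them first go through
$Y_{i-1}$ to the other vertex of $Y_i$. Hence every vertex set that contains
$z_1,z_2$ but not the sink is left by at least four edges. Indeed, either it
meets $Y_1\cup\cdots\cup Y_N$, or it is left by the four edges at $z_1$ and
$z_2$. By Menger's theorem there are four edge-disjoint paths from
$\{z_1,z_2\}$ to the sink. Choose one uniformly and omit its last edge.

In both cases, also join $z$ within stage $q$ of the sleeve to a uniformly
chosen vertex of the last two-vertex sleeve layer of that stage. Extend the two
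ends to $v$ and $u$, at each step choosing uniformly among the edges to the next
layer. Then (a) and (b) hold.
\end{proof}

We call this curve the {\em $q$-route} of the branch.

\begin{lemma}\label{lem:lower}
The drawing has cost at least $\kappa$. If some stage of some branch is not
closed, then it has cost at least $\kappa+\Lambda$.
\end{lemma}

\begin{proof}
Let $p_0$ be the least stage that is not closed in some branch, and let $p_0=2r$
if there is none. We shall distribute the prices of the tiles of stages at most
$p_0$ among the crossings. Let $T$ be such a tile, of stage $p$. Stage $p-1$ is
closed in all branches. The {\em loop} of $T$ is the random closed curve formed
by the $(p-1)$-route of the branch of $T$ and the $(p-1)$-route of one of the
other two branches, chosen uniformly. We say that $T$ is {\em spoiled} by a
crossing if both crossing edges lie in the chain of $T$, each in $T$ or in one
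of the two sections before or the two sections after $T$.

\myclaim{1}{If $T$ is not spoiled, then its loop always passes through a
crossing of an edge of $T$ with an edge $f$ not in $T$, and does so along $f$.}

To prove (1) let $T$ be the cycle $x_1y_1x_2y_2$, where $\{x_1,x_2\}$ is the
layer nearer to $s$. It is drawn as a simple closed curve. Each edge of the
section before $T$ lies on a path from $x_1$ to $x_2$ within the two sections
before $T$. Likewise, each edge of the section after $T$ lies on a path from
$y_1$ to $y_2$ within the two sections after $T$. Two such paths, one of each
kind, are disjoint and do not cross $T$, and their ends alternate on $T$. So
they lie on opposite sides of $T$. Thus the section before $T$ lies on one side
of $T$, and the section after $T$ on the other. The loop leaves $V(T)$ along an
edge of the latter section, and first returns to $V(T)$ along an edge of the
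former. In between it must meet $T$. This proves (1).

\medskip
If $T$ is spoiled, we {\em charge} its price to one crossing that spoils it.
Otherwise we select, for each outcome of the loop, one crossing as in (1), and
charge to each crossing the price of $T$ times the probability that it is
selected. Call a crossing {\em tight} if it is between an edge of a sleeve tile,
of stage $p$ say, and a core edge of the same branch of stage $p$ or
$2\lfloor p/2\rfloor$. Let $\delta=K^{-3}/2$.

\myclaim{2}{The total charge on a crossing is at most its cost. If the crossing
is not tight, then the charge is at most $1-\delta$ times the cost.}

To prove (2) consider a crossing $x$ of edges $e$ and $f$, where $e$ lies in an
unspoiled tile $T$ of stage $p\le p_0$. Put $\alpha=a_{\lfloor p/2\rfloor}$. The
price of $T$ is $4\alpha\theta w(e)$, where $\theta=1$ for a sleeve tile, while
for a core tile of stage $2j-1$
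\[
\theta=K^2\,\frac{a_j}{a_{j+1}}\cdot\frac{a_{j+1}-a_{j-1}}{a_{j-1}}\le\frac5K .
\]
So the charge from $T$ to $x$ is at most the fraction $\theta\lambda$ of the
cost of $x$, where
\[
\lambda=\frac{4\alpha}{w(f)}\Pr[\text{the loop of $T$ passes through $x$ along $f$}].
\]
The table of weights and Lemma~\ref{lem:route} give the following bounds.
\begin{itemize}
\item[(i)] If the stage of $f$ is less than $p-1$, then $\lambda=0$.
\item[(ii)] If $f$ is a sleeve edge, then $\lambda\le4/K^2$. If moreover its
stage is even, then $\lambda\le4/K^3$.
\item[(iii)] If $f$ is a core edge of the branch of $T$, then $\lambda\le1$. If
moreover its stage is not $2\lfloor p/2\rfloor$, then $\lambda\le1/(1+K^{-3})$.
\item[(iv)] If $f$ is a core edge of another branch, then $\lambda\le1/2$.
\end{itemize}
For (iii) and (iv), note that if $f$ has stage at least $p-1$, then it is either
in a pair of weight $2a_i$ with $i\ge\lfloor p/2\rfloor$, or in a tile of weight
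$a_i$ with $i>\lfloor p/2\rfloor$.

Each edge lies in at most one tile, and a crossing spoils at most five tiles.
Suppose first that $e$ and $f$ are both sleeve edges. Unspoiled tiles charge at
most $8/K^2$ of the cost. If $x$ spoils a tile of stage $2j-1$ or $2j$, then
that tile has price at most $4K^3a_j^2$, and $w(e),w(f)\ge K^2a_j$. So spoiled
tiles charge at most $20/K$ of the cost. Suppose next that $e$ and $f$ are both
core edges. Unspoiled tiles charge at most $10/K$ of the cost. If $x$ spoils a
tile of stage $2j-1$, then that tile has price at most $20a_j^2/K$, and
$w(e),w(f)\ge a_j$. So spoiled tiles charge at most $100/K$ of the cost. In both
cases the total is below half the cost.

Finally, let $e$ be a sleeve edge of stage $p$ and $f$ a core edge of stage $q$.
Then $x$ spoils no tile. By (ii), a tile containing $f$ charges at most $20/K^3$
of the cost, and at most $20/K^4$ if $p$ is even. If $e$ and $f$ are in
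different branches, we are done by (iv), so let them be in the same branch. If
$q$ is even, then $f$ is in no tile, and we are done by (iii). Let $q$ be odd.
If $p$ is even, then the fraction charged is at most
$1/(1+K^{-3})+20/K^4\le1-\delta$. If $p$ is odd and $p\ne q$, then by (i) at
most one of the two tiles charges anything, and again the fraction is at most
$1-\delta$. If $p=q=2j-1$, then $x$ is tight. By Lemma~\ref{lem:route}(a) each
of the two tiles charges at most a quarter of its price. The total is at most
$K^2a_ja_{j+1}$, which is the cost of $x$. This proves (2).

\medskip
If all stages are closed, then (2) shows that the cost of the drawing is at
least $\kappa$. So assume that stage $p_0\in\{2j-1,2j\}$ of some branch is not
closed, and write $N=N_{p_0}$.

\myclaim{3}{The crossings that are not tight receive a total charge of at least
$2Na_j^2/K$.}

To prove (3) suppose first that $p_0$ is odd. Then at least $N-2\ge N/2$ core
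tiles of this stage and branch have no tight crossing, and each has price at
least $4a_j^2/K$. Now suppose that $p_0$ is even. Then some edge $f$ of the core
pair is crossed by no sleeve tile of this stage and branch. Let $T$ be one of
these $N$ tiles. With probability $1/2$ its loop uses $f$ and not the other edge
of the pair, and then the selected crossing is not tight. A crossing that spoils
$T$ is not tight either. So in any case at least half of the price $4K^3a_j^2$
of $T$ goes to crossings that are not tight. This proves (3).

\medskip
By (2) and (3), the cost of the drawing exceeds the total price of the stages up
to $p_0$ by at least $\delta\cdot2Na_j^2/K=K^{-4}Na_j^2$. The total price of
stage $p_0+i$, over the three branches, is at most
$12K^3\cdot NK^{-8i}\cdot2^ia_j^2$. The sum of this over $i\ge1$ is at most
$48K^{-5}Na_j^2$. Also $\Lambda\le K^{-8}N$. Since $49<K$, the cost is at least
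$\kappa+\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cable}]
Lemmas~\ref{lem:draw} and~\ref{lem:lower} give (C1) and (C2). If a drawing has
cost less than $\kappa+\Lambda$, then all stages are closed. A $2r$-route then
uses only edges of weight at least $2a_r\ge c$, which gives (C3).

All weights are at most $K^3a_r\le2K^6c$. List $u$, then the three sleeves one
at a time, then the rest of the three cores one at a time, and finally $v$,
going through each chain layer by layer. This ordering is $O(1)$-narrow. Let $U$
be the vertex set of the three sleeves. It is left only by the six core edges of
stage $0$, of total weight $12K^3$. This gives (C4). The bounds on $\kappa$ and
on the running time hold because $N_1=\Lambda K^{16r}=\Lambda c^{O(1)}$.
\end{proof}

\section{Finding hard weighted instances}\label{sec:base}

In Section~\ref{sec:use} vertices will be replaced by walls, and this fixes the
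cyclic order of their edges. The reduction of~\cite{hk} encodes truth values by
reflecting parts of the drawing, so we cannot use it as it stands. We give a
variant in which all intended drawings follow a single rotation system. Aligning
interleaved ladders by means of convex weights is an idea of Hlin\v en\'y and
Salazar~\cite{hs}, developed in~\cite{hk}. Testing clauses with light edges goes
back to Cabello and Mohar~\cite{cm}.

A {\em table} has $h\ge1$ {\em strips} and $m\ge1$ {\em positions}, and an entry
$\up$, $\dn$ or $*$ for each strip and position. There are {\em lanes}
$0,\ldots,m$, and we think of position $j$ as lying above lane $j-1$ and below
lane $j$. A {\em setting} replaces each $*$ by $\up$ or $\dn$. A {\em walk} in a
setting is a sequence of lanes $l_0,\ldots,l_h$ such that for each $t\ge1$ one
of the following holds:
\begin{itemize}
\item $l_t=l_{t-1}$;
\item $(l_{t-1},l_t)=(j-1,j)$, and strip $t$ has $\up$ in position $j$;
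\item $(l_{t-1},l_t)=(j,j-1)$, and strip $t$ has $\dn$ in position $j$.
\end{itemize}
A table also comes with a list of {\em demands}, which are ordered pairs of
lanes. We require that their first lanes are strictly increasing, and that their
second lanes form a cyclic shift of a strictly increasing sequence. The table is
{\em solvable} if there is one setting that has a walk from $l$ to $l'$ for
every demand $(l,l')$.

\begin{lemma}\label{lem:table}
It is {\rm NP}-hard to decide whether a table is solvable.
\end{lemma}

\begin{proof}
We reduce from the satisfiability of CNF formulas in which each clause has only
positive or only negative literals, which is NP-hard~\cite{gold}. We may assume
that each variable occurs with both signs, and at most once in each clause.
Order the clauses with the positive ones first.

Take a {\em ceiling} for each occurrence of a variable. Order the ceilings from
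bottom to top so that those of each variable are consecutive and in the order of
their clauses, and add one extra ceiling on top. Take a {\em floor} for each
clause, and a {\em spare} floor for each occurrence. Order the floors from
bottom to top in four groups:
\begin{center}
positive clauses,\quad spares of negative occurrences,\\
spares of positive occurrences,\quad negative clauses.
\end{center}
Within a group, use the order of the clauses or of the corresponding ceilings.
The ceiling of an occurrence forms a {\em switch} with the floor of its clause,
and another with its spare floor.

There is one position for each ceiling and each floor. Initially the ceilings
occupy the lowest positions and the floors the remaining ones, in order. Then
the floors, starting with the lowest, take turns to sink past all the ceilings,
one ceiling at a time. When a floor in position $j+1$ is exchanged with a
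ceiling in position $j$, we append strips whose entries in positions $(j,j+1)$
are
\[
(\dn,\up),\qquad(\up,\up),\qquad(\up,*),\qquad(\dn,\dn).
\]
The third strip is omitted unless the floor and the ceiling form a switch. Every
other position has the entry $\dn$ if it holds a ceiling, and $\up$ if it holds
a floor. We regard the ceiling as moving to $j+1$ during the second strip, and
the floor as moving to $j$ during the last. A walk changes by at most one lane
per strip, and so inspection of the four strips gives the following.

\myclaim{1}{A walk can get from below a ceiling to above it only at a switch of
that ceiling that is set to $\up$. It can get from above a floor to below it
only at a switch of that floor that is set to $\dn$.}

Each variable has a demand from the lane directly below the initial position of
its first ceiling to the lane directly below the final position of the ceiling
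that follows its last one. Each clause has a demand from the lane directly above
the initial position of its floor to the lane directly below the final position
of its floor. Listed in order, with the variables first, the demands are as
required.

Suppose that the table is solvable. The walk of a variable $x$ passes the
ceilings of $x$ from bottom to top. Since a floor meets higher ceilings first,
by (1) the walk first gets above these ceilings at switches with strictly
increasing floors. If it passes the last positive ceiling of $x$ at the spare
floor, then it passes all negative ceilings of $x$ at their clause floors; in
this case make $x$ true. Otherwise it passes all positive ceilings of $x$ at
their clause floors; in this case make $x$ false. So the clause switch of every
false literal is set to $\up$. By (1) every clause has a switch set to $\dn$,
and hence is satisfied.

Conversely, take a satisfying assignment. Set to $\up$ the spare switch of each
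occurrence that is a true literal, and the clause switch of each occurrence that
is a false literal. Set all other switches to $\dn$. For each variable, the
switches set to $\up$ have strictly increasing floors. Its walk stays directly
below the next ceiling to be passed, and rises with it in the second strip of
each exchange. It passes that ceiling at its switch set to $\up$, and is then
directly below the following ceiling. The walk of a clause stays directly above
its floor, sinking with it in the last strip of each exchange, until it reaches
a switch set to $\dn$. There it descends in the third and fourth strips. From
then on it stays below the floor by descending in the first strip of each
exchange of that floor. So the table is solvable.
\end{proof}

\begin{lemma}\label{lem:base}
Given a table with $h$ strips and $m$ positions, one can construct in polynomial
time a weighted graph $G$, a rotation system $\sigma$ and an integer $k$, such
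that $G$ has maximum degree three and an $O(1)$-narrow ordering, $k$ and all
weights are polynomially bounded, and the following hold.
\begin{itemize}
\item[\rm(a)] If the table is solvable, then $G$ has a drawing of cost at most
$k$ that follows $\sigma$.
\item[\rm(b)] If $G$ has a drawing of cost at most $k$, then the table is
solvable, and the planarization of that drawing has tree-width at least
$\min(h,m)-1$.
\end{itemize}
\end{lemma}

\begin{proof}
The {\em frame} is a cycle, pictured as a rectangle, together with a chord from
the middle of its left side to the middle of its right side. We add disjoint
paths, the {\em rails}, from the bottom side to the top side. From left to right
they are attached in the order
\[
L_0,\ L_1,\ R_0,\ L_2,\ R_1,\ \ldots,\ L_h,\ R_{h-1},\ R_h .
\]
Each rail has $m$ internal vertices, and its edges are numbered $0,\ldots,m$
from the bottom. For $0\le t\le h$ and $1\le j\le m$, the $j$-th {\em rung} of
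{\em ladder} $t$ joins the $j$-th internal vertices of $L_t$ and $R_t$. For each
of the $d$ demands $(l,l')$ we subdivide edge $l$ of $L_0$ and edge $l'$ of
$R_h$, and join the two new vertices by a {\em demand edge}.

Let $s_{tj}$ be $-1$, $0$ or $1$ according as strip $t$ has $\up$, $*$ or $\dn$
in position $j$. Put
\begin{gather*}
A=\sum_{t=1}^h\sum_{i,j=1}^m\min(3i,\,3j+s_{tj}),\qquad
S=8hdm^2+(2h+1)d^2,\qquad \rho=A+S+1,\\
Z=2hm\rho+2hd,\qquad W=Z+\rho A+S+1,\qquad k=ZW+\rho A+S .
\end{gather*}
Demand edges have weight $1$, rungs have weight $\rho$, frame edges have weight
$k+1$, and the edges of $L_0$ and $R_h$ have weight $W$. For $1\le t\le h$, edge
$i$ of $L_t$ has weight $W+\sum_{j\le i}(3j+s_{tj})$, and edge $i$ of $R_{t-1}$
has weight $W+\sum_{j\le i}3j$. All rail weights lie between $W$ and $W+4m^2$.

For a narrow ordering, sweep ladder $0$ upwards, and at the same time sweep
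ladder $h$ cyclically upwards, so that the two ends of each demand edge are
listed consecutively. Then sweep the other ladders one after another, listing
the frame vertices along with their rails.

To prove (b), take a drawing of cost at most $k$. No frame edge is crossed, and
no two rail edges cross, because $W^2>k$. Each rail overlaps the chord. So all
rails lie on the same side of the frame cycle, in the order displayed, and the
rungs and demand edges lie on that side too. Each rung and each demand edge
crosses all rails between its ends, and these crossings cost at least $ZW$. The
remaining budget $\rho A+S$ is less than $W$ and less than $\rho^2$. Hence each
of these edges crosses the rails between its ends exactly once and crosses no
other rail, and no two rungs cross.

Consider the region between $L_t$ and $R_{t-1}$. It is traversed by the rungs
$P_1,\ldots,P_m$ of ladder $t-1$ and the rungs $Q_1,\ldots,Q_m$ of ladder $t$.
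These are disjoint, so they appear from bottom to top in some merged order. The
rung $P_i$ crosses the edge of $L_t$ whose number is the number of $Q$-rungs
below $P_i$, and similarly for $Q_j$ and $R_{t-1}$. Therefore, beyond $\rho W$
for each of these $2m$ crossings, each pair $(i,j)$ contributes
$\rho(3j+s_{tj})$ if $Q_j$ is below $P_i$, and $3i\rho$ otherwise.

Summed over all $t$, these contributions are at least $\rho A$. Since $\rho>S$,
every pair must contribute the smaller of its two values, and no demand edge
crosses a rung. So of two rungs with different indices, the one with the smaller
index is lower. Moreover, $P_j$ is above $Q_j$ if the entry in position $j$ of
strip $t$ is $\up$, and below $Q_j$ if it is $\dn$. Give each $*$ the value
$\up$ if $P_j$ is above $Q_j$, and $\dn$ otherwise.

Between $R_{t-1}$ and $L_{t+1}$ the only rungs are those of ladder $t$; for
$t=0$ read $L_0$ for $R_{t-1}$, and for $t=h$ read $R_h$ for $L_{t+1}$. For a
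demand edge, let $l_t$ be the number of these rungs below it. The gaps of the
merged order between $L_t$ and $R_{t-1}$ correspond exactly to the steps
permitted in strip $t$. So $l_0,\ldots,l_h$ is a walk, and the table is
solvable.

For each $j$, take the $j$-th rungs of all ladders together with the pieces of
the rails $L_t$ between $P_j$ and $Q_j$. This gives $m$ disjoint connected
subgraphs of the planarization, each meeting all of the disjoint paths
$L_1,\ldots,L_h$. The unions of one such subgraph and one such path form a
bramble of order at least $\min(h,m)$. This proves (b).

For (a), draw the chord outside the rectangle and the rails vertically. Between
$L_t$ and $R_{t-1}$ draw the rungs horizontally, in the merged order given by a
solving setting, and elsewhere draw them straight. Draw each demand edge along
its walk, with one straight segment between each two consecutive rails, in
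general position. The demand edges cross no rung. They pay at most $4m^2$ beyond
$W$ for each of their $2hd$ crossings with rails, and they cross each other at
most $(2h+1)d^2$ times. So the cost is at most $k$. The rotation system of this
drawing does not depend on the setting or on the walks, and we take it as
$\sigma$.
\end{proof}

\section{Using a cable}\label{sec:use}

An {\em instance} is a quadruple $(G,\sigma,k,\Lambda)$, where $G$ is a weighted
graph with no isolated vertex, $\sigma$ is a rotation system of $G$, and $k\ge0$
and $\Lambda\ge1$ are integers such that
\[
\kr(G-F)>k-\Lambda|F|\qquad\text{for every nonempty }F\subseteq E(G).
\]
This condition always holds for $\Lambda=k+1$. An instance
$(G',\sigma',k',\Lambda')$ {\em represents} $(G,\sigma,k,\Lambda)$ if
\begin{itemize}
\item[(R1)] whenever $G$ has a drawing of cost at most $k$ that follows
$\sigma$, the graph $G'$ has a drawing of cost at most $k'$ that follows
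$\sigma'$, and
\item[(R2)] for every drawing $\gamma'$ of $G'$ of cost at most $k'$, there is a
drawing of $G$ of cost at most $k$ whose planarization is a minor of that of
$\gamma'$.
\end{itemize}
This relation is transitive. We apply three operations to an instance
$(G,\sigma,k,\Lambda)$.

\medskip\noindent
{\bf Inserting cables.} Let $c\ge2$ be at least the largest weight in $G$. Take
$C,u,v,\kappa$ from Theorem~\ref{thm:cable} for $c$ and $\Lambda$. Replace each
edge $e=xy$ with $w(e)>b$ by a new edge $xz$ of weight $w(e)$, where $z$ is a
new vertex, together with a copy of $C$ in which $u=z$ and $v=y$. Increase $k$
by $\kappa$ for each cable, and let $\Lambda'=\Lambda+\kappa$.

\medskip\noindent
{\bf Splitting edges.} Given an integer $c\ge1$, replace each edge $e$ by
$\lceil w(e)/c\rceil$ parallel edges, each of weight at most $c$, of total
weight $w(e)$. Let $k'=k$ and $\Lambda'=\Lambda$.

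\medskip\noindent
{\bf Inserting walls.} Let $D$ be the maximum degree of $G$, and let
$N=2D\Lambda$. Replace each vertex $x$, with edges $e_1,\ldots,e_d$ in the order
given by $\sigma$, by the following {\em wall}. It has $N$ {\em rows}, and row
$i$ is a path $p_{i1}q_{i1}p_{i2}q_{i2}\ldots p_{id}q_{id}$. For $i<N$ and all
$j$ it also has the edge $q_{ij}p_{i+1,j}$. The edge $e_j$ now ends at $p_{1j}$.
The path $p_{1j}q_{1j}p_{2j}q_{2j}\ldots q_{Nj}$ is the {\em track} of $e_j$,
and its edges have weight $w(e_j)$. All other edges of the wall have weight $1$.
Let $k'=k$ and $\Lambda'=D\Lambda$. The new graph is simple and has maximum
degree at most three, and the largest weight is unchanged. Similar replacements
of vertices by grids appear in~\cite{hcubic,pss}.

\medskip
In each case $\sigma'$ is obtained from $\sigma$ by substituting a fixed drawing
of the new part: the drawing (C1) of the cable, the parallel edges side by side,
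or the natural plane drawing of the wall.

\begin{lemma}\label{lem:ops}
Each of the three operations produces an instance that represents the given one.
\end{lemma}

\begin{proof}
Condition (R1) is immediate. A cable is drawn along a short uncrossed piece of
$e$ next to $y$, parallel edges are drawn close together, and a wall is drawn in
a small disk around its vertex. For the rest it suffices to prove the following.

\myclaim{1}{For every $F'\subseteq E(G')$ and every drawing $\gamma'$ of $G'-F'$
there are a set $F\subseteq E(G)$, nonempty if $F'$ is, and a drawing $\gamma$
of $G-F$, such that
$\cost(\gamma)-k+\Lambda|F|\le\cost(\gamma')-k'+\Lambda'|F'|$.
If $F=\emptyset$, then the planarization of $\gamma$ is a minor of that of
$\gamma'$.}

Indeed, the left side of the inequality is positive whenever $F\ne\emptyset$.
Thus it is positive when $F'\ne\emptyset$, which shows that the result is an
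instance. If $F'=\emptyset$ and $\cost(\gamma')\le k'$, then $F$ must be empty,
and (R2) follows.

In all three cases $\gamma$ will be obtained by selecting curves within
$\gamma'$, shortening them to arcs, and possibly contracting uncrossed paths.
This gives the assertion about minors, so we only check the inequality.

Consider first the insertion of cables. Let $F_1$ be the set of edges of $G$
that belong to $F'$ or whose replacement meets $F'$. Then $|F_1|\le|F'|$. Let
$F_2$ be the set of the other replaced edges for which the crossings within the
cable cost at least $\kappa+\Lambda$, and let $F=F_1\cup F_2$. Draw each
replaced edge $e\notin F$ along $xz$ and the arc given by (C3). All edges used
for this have weight at least $w(e)$, and no crossing of $\gamma$ is a crossing
within a cable. By (C2),
\[
\cost(\gamma')\ge\cost(\gamma)+(k'-k)-\kappa|F_1|+\Lambda|F_2|,
\]
which implies (1).

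Next consider the splitting of edges. Let $F$ be the set of edges of $G$ that
have a copy in $F'$. For each other edge keep one of its copies, chosen
independently with probability proportional to its weight. The expected cost of
the resulting drawing of $G-F$ is at most $\cost(\gamma')$. So some choice
satisfies (1).

Finally consider the insertion of walls. Call a vertex of $G$ {\em bad} if its
wall has an edge in $F'$, or if every row of its wall is crossed. Let $\nu$ be
the number of bad vertices whose walls have no edge in $F'$. Let $F$ consist of
the edges of $G$ that are in $F'$ or are incident with a bad vertex. Then
$|F|\le D|F'|+D\nu$. For each vertex that is not bad choose an uncrossed row,
extend the incident edges of $G-F$ along their tracks up to that row, and
contract the row to a point. This gives a drawing $\gamma$ of $G-F$ that uses no
edge of a wall of a bad vertex. Those walls are involved in at least
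$N\nu/2=D\Lambda\nu$ crossings of $\gamma'$. Hence
$\cost(\gamma)\le\cost(\gamma')-D\Lambda\nu$, and (1) follows.
\end{proof}

We can now remove the weights. The following statement contains both of our main
results.

\begin{theorem}\label{thm:main2}
There is a constant $\tau$ with the following property. Given a table with $h$
strips and $m$ positions, where $n=h+m$, one can construct in time
$2^{O(\log^3n)}$ a simple cubic graph $H$ of tree-width at most $\tau$ and an
integer $k^*$, such that $\kr(H)\le k^*$ if and only if the table is solvable.
Moreover, the planarization of every drawing of $H$ with at most $k^*$ crossings
has tree-width at least $\min(h,m)-1$.
\end{theorem}

\begin{proof}
Take $G,\sigma,k$ from Lemma~\ref{lem:base}. Let $c_i=2^ib$, and let
$q=O(\log n)$ be such that all weights of $G$ are at most $c_q$. Starting from
the instance $(G,\sigma,k,k+1)$ and $G_q=G$, we construct instances with graphs
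$G_{q-1},\ldots,G_0$. Each $G_i$ will have maximum degree at most three and
weights at most $c_i$.

To obtain $G_{i-1}$ from $G_i$, insert cables with $c=c_i$, split edges with
$c=c_{i-1}$, and insert walls. By (C4) each edge is split into at most $2b$
copies. Hence the maximum degree $D$ at the third step is bounded by an absolute
constant. Edges of weight at most $b$ are neither replaced by cables nor split.
At the end, split the edges of $G_0$ with $c=1$ and insert walls once more. The
result is a simple graph $H_0$ of maximum degree at most three with all weights
equal to one. Let $k^*$ be the bound on the cost in this last instance. By
Lemmas~\ref{lem:base} and~\ref{lem:ops}, the graph $H_0$ has the two properties
concerning $k^*$ that are claimed for $H$.

Each round multiplies $\Lambda$ by at most $n^{O(1)}$, so
$\Lambda\le2^{O(\log^2n)}$ throughout. Each round multiplies the number of edges
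by at most $\Lambda^2n^{O(1)}$. Thus the size of $H_0$, the number $k^*$ and the
running time are all at most $2^{O(\log^3n)}$.

It remains to bound the tree-width. A {\em carving} of a graph is a family of
vertex sets obtained from the whole vertex set by repeatedly splitting a set
into two nonempty parts, until only single vertices remain. The {\em capacity}
of an edge $e$ is $\min(w(e),b)$.

\myclaim{1}{There is an absolute constant $t_0$ such that every $G_i$, and also
$H_0$, has a carving in which each set is left by edges of total capacity at
most $t_0$.}

To prove (1), note that a narrow ordering of a set yields a way to split it: we
repeatedly split off its last vertex. For $G_q$ this suffices, by
Lemma~\ref{lem:base}. Given a carving of $G_i$, assign the vertices of $G_{i-1}$
to those of $G_i$ as follows. When an edge $xy$ is replaced by an edge $xz$ and
a cable, assign the set $U$ of (C4) to $x$, and the rest of the cable to $y$.
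Each original vertex is assigned to itself, and the vertices of a wall inherit
the assignment of the vertex they replace. Let $V_x$ be the set of vertices
assigned to $x$.

An edge $xy$ of $G_i$ of weight at most $b$ gives rise to one edge between $V_x$
and $V_y$, of the same weight. A heavier edge has capacity $b$, and by (C4) it
gives rise to edges between $V_x$ and $V_y$ of total weight at most $b$. So
replacing each $x$ by $V_x$ in the sets of the carving does not increase the
capacity that leaves any of them.

We still have to split the sets $V_x$. After the insertion of cables, $V_x$
consists of $x$ and at most three segments of $b$-narrow orderings, and so it
has an $O(1)$-narrow ordering. Splitting edges multiplies the number of edges
leaving any set by at most $2b$. If each wall is then listed row by row, an
initial segment cuts through at most one wall, and this adds only $O(D)$ leaving
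edges. Thus $V_x$ has an $O(1)$-narrow ordering in $G_{i-1}$, with a constant
that does not depend on $i$. We use it to complete the carving. The passage from
$G_0$ to $H_0$ is handled in the same way, since it turns an edge of weight
$w\le b$ into $w$ edges of weight one. This proves (1).

\medskip
In $H_0$ every edge has capacity one. Consider the binary tree of the carving.
Give each leaf the bag consisting of its vertex. Give each node that is split
into $S_1$ and $S_2$ the bag consisting of the ends of all edges that leave
$S_1$ or $S_2$. This is a tree-decomposition of width less than $4t_0$.

Finally, raise all degrees to three by attaching pendant copies of $K_4$ with
one edge subdivided, each joined by a single edge at its subdividing vertex. The
resulting graph $H$ is simple and cubic. It contains $H_0$, it has the same
crossing number, and its tree-width is at most $\tau=\max(4t_0,3)$.
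\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:main2}, a polynomial-time algorithm for the crossing number
of simple cubic graphs of tree-width at most $\tau$ would decide the solvability
of tables in time $2^{O(\log^3n)}$. By Lemma~\ref{lem:table}, the same bound
would then hold for every problem in NP.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tw}]
Apply Theorem~\ref{thm:main2} to a table with $m+1$ strips, $m+1$ positions and
no demands. This table is solvable, so every optimal drawing of $H$ has at most
$k^*$ crossings. Its planarization therefore has tree-width at least $m$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bcdm} T.~Biedl, M.~Chimani, M.~Derka and P.~Mutzel, Crossing number for
graphs with bounded pathwidth, {\em Algorithmica} 82 (2020), 355--384.

\bibitem{bcl} D.~Bokal, M.~Chimani and J.~Lea\~nos, Crossing number additivity
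over edge cuts, {\em European J. Combin.} 34 (2013), 1010--1018.

\bibitem{cabello} S.~Cabello, Hardness of approximation for crossing number,
{\em Discrete Comput. Geom.} 49 (2013), 348--358.

\bibitem{cm} S.~Cabello and B.~Mohar, Adding one edge to planar graphs makes
crossing number and 1-planarity hard, {\em SIAM J. Comput.} 42 (2013),
1803--1829.

\bibitem{dhm} Z.~Dvo\v r\'ak, P.~Hlin\v en\'y and B.~Mohar, Structure and
generation of crossing-critical graphs, arXiv:1803.01931.

\bibitem{eppstein} D.~Eppstein, The effect of planarization on width,
{\em J. Graph Algorithms Appl.} 22 (2018), 461--481.

\bibitem{gj} M.~R.~Garey and D.~S.~Johnson, Crossing number is NP-complete,
{\em SIAM J. Algebraic Discrete Methods} 4 (1983), 312--316.

\bibitem{gold} E.~M.~Gold, Complexity of automaton identification from given
data, {\em Inform. and Control} 37 (1978), 302--320.

\bibitem{grohe} M.~Grohe, Computing crossing numbers in quadratic time,
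{\em J. Comput. System Sci.} 68 (2004), 285--302.

\bibitem{hst} C.~Hern\'andez-V\'elez, G.~Salazar and R.~Thomas, Nested cycles in
large triangulations and crossing-critical graphs, {\em J. Combin. Theory
Ser.~B} 102 (2012), 86--92.

\bibitem{hpw} P.~Hlin\v en\'y, Crossing-number critical graphs have bounded
path-width, {\em J. Combin. Theory Ser.~B} 88 (2003), 347--367.

\bibitem{hcubic} P.~Hlin\v en\'y, Crossing number is hard for cubic graphs,
{\em J. Combin. Theory Ser.~B} 96 (2006), 455--471.

\bibitem{hk} P.~Hlin\v en\'y and L.~Khazaliya, Crossing number is NP-hard for
constant path-width (and tree-width), {\em ISAAC 2024}, LIPIcs 322,
40:1--40:15; arXiv:2406.18933.

\bibitem{hs} P.~Hlin\v en\'y and G.~Salazar, On hardness of the joint crossing
number, {\em ISAAC 2015}, Lecture Notes in Comput. Sci. 9472, 603--613.

\bibitem{pss} M.~J.~Pelsmajer, M.~Schaefer and D.~\v Stefankovi\v c, Crossing
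numbers of graphs with rotation systems, {\em Algorithmica} 60 (2011), 679--702.

\end{thebibliography}

\end{document}
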